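# Injectors in arbitrary finite groups: a solution of Shemetkov's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finite group has an $\mathfrak X$-injector for every Fitting class $\mathfrak X$ of soluble groups. This answers Shemetkov's Problem 11.117 in the Kourovka Notebook. The same holds for every Fischer class, soluble or not, and for the corresponding Fitting sets. One step of the proof resembles the fusion argument by which Vdovin extended the conjugacy of Carter subgroups to all finite groups.

## 1. Introduction

All groups are finite. Simple groups include the groups of prime order.

A *Fitting class* is a non-empty class of groups closed under normal subgroups and products of normal subgroups. A *Fitting set* of $G$ is a non-empty set $\mathcal F$ of subgroups of $G$ closed under conjugation, normal subgroups, and products of two members that normalize each other. The subgroups of $G$ lying in a Fitting class form a Fitting set.

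An *$\mathcal F$-maximal* subgroup of $H\le G$ is a subgroup maximal among the members of $\mathcal F$ contained in $H$. A subgroup $V\le H$ is an *$\mathcal F$-injector* of $H$ if $V\cap A$ is $\mathcal F$-maximal in $A$ for every subnormal subgroup $A$ of $H$.

Fischer, Gaschütz and Hartley [FGH] proved that, for every Fitting class, a soluble group has exactly one conjugacy class of injectors. This generalizes the theorems of Sylow and Hall for soluble groups. In 1990 Shemetkov asked whether, for existence, it suffices that the class be soluble.

**Problem** [KN, 11.117]. Let $\mathfrak X$ be a Fitting class of soluble groups. Does every finite non-soluble group have an $\mathfrak X$-injector?

### Previous results

Earlier results restrict either the group or the class.

* **Restricted groups.** Anderson [A] extended [FGH] to Fitting sets. Shemetkov [S] treated $\pi$-soluble groups, where $\pi$ is the set of primes dividing the orders of members of $\mathcal F$. Vorob'ev and Semenov [VS] and Yang, Guo and Vorob'ev [YGV] obtained extensions under other partial solubility hypotheses.
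* **Restricted classes.** Injectors exist in all finite groups for the quasinilpotent groups (Blessenohl and Laue [BL]) and for the nilpotent groups (Förster [F]). They also exist for the classes in the Lockett section of the class of soluble groups (Iranzo, Lafuente and Pérez-Monasor; see [ILP]). Chapter 7 of [BE] treats further families, including the Fitting classes of supersoluble groups.

Some hypothesis is needed. Salomon constructed a non-soluble Fitting class and a group with no injector for it; see [BE, §7.1].

### New results

Consider the following condition on a Fitting set or Fitting class $\mathcal F$.

> **(P)** If $K\trianglelefteq U\in\mathcal F$, the quotient $U/K$ is non-abelian simple, and $p$ is a prime dividing $|U:K|$, then there is $H\in\mathcal F$ with $K\le H\le U$ and $|H:K|=p$.

**Theorem A.** *If a Fitting set $\mathcal F$ of a finite group $G$ satisfies (P), then $G$ has an $\mathcal F$-injector.*

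Condition (P) is vacuous when the members of $\mathcal F$ are soluble. It also holds for *Fischer* sets and classes. These are the Fitting sets and classes for which $H\in\mathcal F$ whenever $K\trianglelefteq U\in\mathcal F$ and $H/K$ is a subgroup of $U/K$ of prime power order.

**Corollary.** *Every finite group has an $\mathfrak X$-injector in each of the following cases:*

1. *$\mathfrak X$ is a Fitting class of soluble groups;*
2. *$\mathfrak X$ is a Fischer class of finite groups, for example any subgroup-closed Fitting class.*

*In particular, Shemetkov's problem has a positive answer.*

The injectors need not be conjugate: every non-trivial Sylow subgroup of $A_5$ is a nilpotent injector. However, conjugacy holds under a condition that is automatic in the settings of [FGH], [A] and [S]. Recall that $V$ *covers* a section $A/B$ if $(V\cap A)B=A$, and *avoids* it if $V\cap A\le B$.

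**Theorem B.** *Let $\mathcal F$ be a Fitting set of $G$ that consists of soluble groups or is a Fischer set. If some $\mathcal F$-injector covers or avoids each factor of some composition series of $G$, then all $\mathcal F$-injectors of $G$ are conjugate.*

The soluble theory rests on Hartley's lemma, which is deduced from the conjugacy of Carter subgroups (self-normalizing nilpotent subgroups). We show that this lemma needs no hypothesis on the group or on the Fitting set.

**Theorem C.** *Let $\mathcal F$ be any Fitting set of $G$. Let $R\trianglelefteq G$ with $G/R$ nilpotent, and let $W$ be $\mathcal F$-maximal in $R$. Then the $\mathcal F$-maximal subgroups of $G$ containing $W$ are conjugate in $N_G(W)$.*

Finally, (P) cannot be waived for even one simple group and one prime.

**Theorem D.** *Let $S$ be a non-abelian simple group and $p$ a prime dividing $|S|$. There are a Fitting class $\mathfrak X$ and a finite group with no $\mathfrak X$-injector, such that $\mathfrak X$ violates (P) only for the quotient $S$ and the prime $p$.*

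### Method

Vdovin [V] proved that the Carter subgroups of any finite group are conjugate. His theorem cannot simply replace Carter's in the classical argument, since a non-soluble group may have no Carter subgroup. We use a fusion argument instead.

In [V, Lemma 2.2], a central element of a Carter subgroup is shown not to be conjugate to any other element of that centre. This is then played against the fusion of elements in simple groups. Here, the Fitting axioms likewise forbid fusion once we factor out an $\mathcal F$-maximal subgroup of a normal subgroup (Lemma 2). The required information about simple groups is supplied by the $Z_p^*$-theorem, and it reduces our local problems to coprime action. For Theorem C we follow Vdovin's next step, which is to move into the soluble normalizer of a Sylow $2$-subgroup.

## 2. Preliminaries

We use the following published results.

**The $Z_p^*$-theorem** ([G] for $p=2$; [Ar], [GR] for odd $p$; see [GGLN, §3] for this form). *Let $T$ be a Sylow $p$-subgroup of $Y$, and let $x\in T$ satisfy $x^Y\cap T=\{x\}$. Then $x$ is central modulo $O_{p'}(Y)$.*

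For odd $p$ this depends on the classification of finite simple groups.

**Carter's theorem** [C]. *A soluble group has exactly one conjugacy class of Carter subgroups.*

We also use the Feit–Thompson theorem and the Schur–Zassenhaus theorem, including the conjugacy of complements. Two further standard facts are needed [KS, 6.5.2 and 8.2.3].

* A component of a group lies in, or centralizes, any given subnormal subgroup.
* Under coprime action, every invariant $p$-subgroup lies in an invariant Sylow $p$-subgroup.

Let $\mathcal F$ be a Fitting set of $G$ and let $H\le G$. The members of $\mathcal F$ contained in $H$ form a Fitting set of $H$, again written $\mathcal F$. The *radical* $H_{\mathcal F}$ is the largest normal $\mathcal F$-subgroup of $H$. It is normalized by $N_G(H)$. By induction along a subnormal chain, it contains every subnormal $\mathcal F$-subgroup of $H$. In particular, if $H$ is nilpotent, then $H_{\mathcal F}$ contains every $\mathcal F$-subgroup of $H$.

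Call a subgroup *free* if it contains no non-trivial member of $\mathcal F$. A free normal subgroup meets every member of $\mathcal F$ trivially. A subgroup that is not free contains a simple member of $\mathcal F$, because $\mathcal F$ is closed under subnormal subgroups.

**Lemma 1 (localization).** *Let $R\trianglelefteq H\le G$ and let $W$ be $\mathcal F$-maximal in $R$. Put*
$$X=N_H(W)/W,\qquad N=N_R(W)/W,\qquad \mathcal F/W=\{U/W : W\le U\le N_H(W),\ U\in\mathcal F\}.$$
*Then $\mathcal F/W$ is a Fitting set of $X$ for which $N$ is free, and $X/N\cong RN_H(W)/R$. It inherits (P), or the Fischer property, from $\mathcal F$.*

*For $R\le A\le H$, the map $U\mapsto U/W$ is a bijection from the $\mathcal F$-subgroups of $A$ containing $W$ to the $\mathcal F/W$-subgroups of $N_A(W)/W$. It preserves inclusions and images in $H/R$.*

*Proof.* If $W\le U\le H$ and $U\in\mathcal F$, then $U\cap R\in\mathcal F$. Hence $U\cap R=W$, and $U$ normalizes $W$. Everything else follows from the definitions and the isomorphism theorems. ∎

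We call this passage *localizing at $W$*, and afterwards write $\mathcal F$ for $\mathcal F/W$.

## 3. Fusion and free normal subgroups

In this section $\mathcal F$ is a Fitting set of $X$, and $N$ is a free normal subgroup of $X$.

**Lemma 2.** *If $A\in\mathcal F$ is a $p$-group, then $[N,A]\le O_{p'}(N)$.*

*Proof.* Let $x\in A$. Then $\langle x\rangle\in\mathcal F$, since it is subnormal in $A$. Put $Y=N\langle x\rangle$ and choose a Sylow $p$-subgroup $T$ of $Y$ containing $x$.

Suppose that $y\in Y$ and $x^y\in T$. Both $x$ and $x^y$ lie in $T_{\mathcal F}$. Since $Y/N$ is cyclic,
$$x^{-1}x^y\in T_{\mathcal F}\cap N=1.$$
Thus $x^Y\cap T=\{x\}$. The $Z_p^*$-theorem gives $[N,x]\le N\cap O_{p'}(Y)\le O_{p'}(N)$. ∎

**Lemma 3.** *Assume (P), and let $V,V_1,V_2$ be simple members of $\mathcal F$.*

(a) *The orders of $[N,V]$ and $V$ are coprime.*

(b) *If $U\in\mathcal F$ and $NU=NV$, then $U$ and $V$ are conjugate under $N$.*

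(c) *If $NV_1\cap NV_2=N$ and $[V_1,V_2]\le N$, then $V_1$ centralizes $V_2^n$ for some $n\in N$. In particular $V_1\times V_2^n\in\mathcal F$.*

*Proof.* (a) Let $p$ divide $|V|$. Then $V$ has an $\mathcal F$-subgroup of order $p$: either $|V|=p$, or (P) applies with $K=1$. The $V$-conjugates of this subgroup generate $V$. By Lemma 2, $V$ centralizes $N/O_{p'}(N)$.

(b) Both $U$ and $V$ complement $N$ in $NV$, so $U\cong V$.

Suppose that $|V|=p$. The Sylow $p$-subgroups of $NV$ are conjugate under $N$, so we may assume that $U$ and $V$ lie in the same one, say $T$. The group $T_{\mathcal F}$ contains $U$ and $V$ and embeds in $NV/N$. Hence $U=V$.

Now suppose that $V$ is non-abelian. Let $O$ be the largest normal subgroup of $N$ of order coprime to $|V|$, and use bars for images modulo $O$. By (a), both $\bar U$ and $\bar V$ centralize $\bar N$. Therefore
$$\bar U\le C_{\bar N\times\bar V}(\bar N)=Z(\bar N)\times\bar V.$$
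Since $\bar U$ is perfect, $\bar U=\bar V$. So $U$ and $V$ complement $O$ in $OV$, and Schur–Zassenhaus applies.

(c) Put $Y=NV_1V_2$, so that $Y/N=NV_1/N\times NV_2/N$. By (b), every $Y$-conjugate of $V_i$ is an $N$-conjugate. Hence the normal closure of $V_i$ in $Y$ is $Y_i=[N,V_i]V_i$.

Let $D=Y_1\cap Y_2$. Then $D\trianglelefteq Y$ and $[V_1,V_2]\le D\le N$. Also $D\le Y_i\cap N=[N,V_i]$ for both $i$. By (a), $|D|$ is coprime to $|V_1||V_2|$.

Thus $D$ has a complement $A$ in $DV_1V_2$. We have $A=A_1\times A_2$, where $A_i=A\cap DV_i$ complements $D$ in $DV_i$. Each $A_i$ is $D$-conjugate to $V_i$. After conjugating $A$ we may assume that $A_1=V_1$, and then $A_2$ is the required conjugate of $V_2$. ∎

**Definition.** Let $H_0\trianglelefteq H_1\trianglelefteq\dots\trianglelefteq H_n$ be a chain with simple factors. A subgroup $V\le H_n$ is *adapted* to the chain if $V\cap H_i$ is $\mathcal F$-maximal in $H_i$ for every $i$, and $V$ covers or avoids each factor $H_i/H_{i-1}$.

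The next lemma lets us interchange adjacent composition factors.

**Lemma 4.** *Assume (P), and let $X/N=X_1/N\times X_2/N$ with both factors simple. Call a subgroup $i$-adapted if it is adapted to $N<X_i<X$.*

(a) *If $X_1$ is free and $X_1/N$ is non-abelian, then every simple member of $\mathcal F$ lies in $X_2$.*

(b) *A subgroup is $1$-adapted if and only if it is $2$-adapted.*

(c) *Suppose that each $X_i$ either is free or has a complement to $N$ belonging to $\mathcal F$. Then $X$ has a $1$-adapted subgroup.*

*Proof.* (a) Suppose that $V\in\mathcal F$ is simple and $V\not\le X_2$. Then $V$ embeds in $X/X_2\cong X_1/N$. Since $C_X(X_1/N)=X_2$, we have $[X_1,V]N=X_1$. Hence $|V|$ divides $|[X_1,V]|$. This contradicts Lemma 3(a), applied to the free normal subgroup $X_1$.

(b) By symmetry it suffices to show that a $1$-adapted subgroup $V$ is $2$-adapted.

We first note that $V$ is $2$-adapted if
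$$V\text{ is simple},\qquad V\cap X_2=1,\qquad VX_2=X,\qquad [V,X_2]\le N. \tag{1}$$
Indeed, if $X_2$ contained a simple member of $\mathcal F$, then Lemma 3(c) would contradict the $\mathcal F$-maximality of $V$. So $X_2$ is free, and $V$ is $2$-adapted.

There are four cases.

*Case 1: $V$ covers $X_1/N$ and $X/X_1$.* Then $V$ complements $N$ in $X$, and $V\cap X_2$ complements $N$ in $X_2$. Members of $\mathcal F$ meet $N$ trivially, so $V\cap X_2$ is $\mathcal F$-maximal in $X_2$. Thus $V$ is $2$-adapted.

*Case 2: $V$ avoids both factors.* Then $V=1$ and $X$ is free, so $V$ is $2$-adapted.

*Case 3: $V$ covers $X_1/N$ and avoids $X/X_1$.* Then $V$ complements $N$ in $X_1$, and (1) holds.

*Case 4: $V$ avoids $X_1/N$ and covers $X/X_1$.* Then $V\cap X_1=1$, so $X_1$ is free and $V\cong X_2/N$ is simple. If $V\le X_2$, then $NV=X_2$ and $V$ is $2$-adapted. Otherwise $X_1/N$ has prime order $p$, by (a). Since $V$ embeds in $X/X_2$, it also has order $p$. Then $X/N$ is abelian of order $p^2$, and (1) holds.

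(c) If neither $X_i$ is free, Lemma 3(c) gives a complement to $N$ in $X$ that belongs to $\mathcal F$. It is $1$-adapted.

Suppose that exactly one is free. By (b) and symmetry, we may take it to be $X_2$. Let $V_1\in\mathcal F$ complement $N$ in $X_1$. Every member of $\mathcal F$ embeds in $X/X_2\cong V_1$. So $V_1$ is $\mathcal F$-maximal in $X$, and it is $1$-adapted.

Suppose that both are free. If $X/X_1$ has prime order, then any $\mathcal F$-maximal subgroup of $X$ is $1$-adapted. Otherwise $X_2/N$ is non-abelian. By (a) with the indices exchanged, every simple member of $\mathcal F$ lies in the free subgroup $X_1$. Hence $X$ is free, and the trivial subgroup is $1$-adapted. ∎

## 4. Injectors with the cover–avoidance property

In this section and the next, $\mathcal F$ is a Fitting set of $G$ satisfying (P).

A *CAP-injector* of $H\le G$ is a subgroup adapted to every composition series of $H$. Call $H$ *tame* if it has a CAP-injector.

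Every composition series of a subnormal subgroup $A$ of $H$ extends to one of $H$. So if $V$ is a CAP-injector of $H$, then $V\cap A$ is a CAP-injector of $A$. In particular, CAP-injectors are $\mathcal F$-injectors, and subnormal subgroups of tame groups are tame.

**Proposition 5.** *Let $H\le G$.*

(a) *Two subgroups adapted to the same composition series of $H$ are conjugate in $H$.*

(b) *If $R\trianglelefteq H$ and $W$ is a CAP-injector of $R$, then $H=RN_H(W)$.*

(c) *A subgroup adapted to one composition series of $H$ is a CAP-injector of $H$.*

*Proof.* (a) Use induction on $|H|$. Let $U,V$ be the two subgroups, and let $M$ be the last proper term of the series. By induction, after conjugating $U$ by an element of $M$, we have $U\cap M=V\cap M=:W$. Both $U$ and $V$ are still $\mathcal F$-maximal in $H$, and each covers or avoids $H/M$.

If one of them avoids $H/M$, then $W$ is $\mathcal F$-maximal in $H$, and $U=W=V$. If both cover $H/M$, localize at $W$ and apply Lemma 3(b).

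(b) Conjugation by $H$ preserves $\mathcal F$ and permutes the composition series of $R$. So it permutes the CAP-injectors of $R$. Apply (a) and the Frattini argument.

(c) Use induction on $|H|$. Let $V$ be adapted to a composition series with last proper term $M_1$. By induction, $V\cap M_1$ is a CAP-injector of $M_1$. It suffices to show, for every other maximal normal subgroup $M_2$ of $H$, that $V\cap M_2$ is a CAP-injector of $M_2$ and that $V$ covers or avoids $H/M_2$.

Put $R=M_1\cap M_2$ and $W=V\cap R$. Then $H/R=M_1/R\times M_2/R$ with both factors simple. Also $W$ is a CAP-injector of $R$, and $V$ is adapted to $R<M_1<H$.

By (b), localizing at $W$ gives $X/N\cong H/R$. Lemmas 1 and 4(b) show that $V$ is adapted to $R<M_2<H$. Thus $V$ covers or avoids $H/M_2$, and $V\cap M_2$ is adapted to any composition series of $M_2$ through $R$. By induction, $V\cap M_2$ is a CAP-injector of $M_2$. ∎

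**Proposition 6.** *Let $R\trianglelefteq H\le G$.*

(a) *If $H=UR$, where $U\in\mathcal F$ and $U\cap R$ is a CAP-injector of $R$, then $U$ is a CAP-injector of $H$.*

(b) *If $R$ is tame and $H/R$ is soluble, then $H$ is tame.*

(c) *The tame subgroups form a Fitting set $\mathcal T$ of $G$.*

*Proof.* (a) Take a composition series of $H$ through $R$, and let $A\ge R$ be one of its terms. Then $A=(U\cap A)R$, and $U\cap A\in\mathcal F$ because it is subnormal in $U$.

If $U\cap A\le U^*\le A$ with $U^*\in\mathcal F$, then $U^*\cap R=U\cap R$. Hence $U^*=(U\cap A)(U^*\cap R)=U\cap A$. So $U\cap A$ is $\mathcal F$-maximal in $A$, and $U$ covers every factor above $R$. Thus $U$ is adapted to the series, and Proposition 5(c) applies.

(b) By induction we may assume that $|H:R|$ is prime. Let $W$ be a CAP-injector of $R$, and let $V\ge W$ be $\mathcal F$-maximal in $H$. Then $V\cap R=W$, and $V$ covers or avoids $H/R$. Apply Proposition 5(c).

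(c) Only closure under normal products remains to be proved. Let $H=A_1A_2$ with $A_1,A_2$ tame and normal in $H$, and use induction on $|H|$. We may assume that both $A_i$ are proper.

Choose maximal normal subgroups $M_i\ge A_i$ of $H$. They are distinct. Each $M_i=A_i(M_i\cap A_{3-i})$ is tame by induction.

Let $R=M_1\cap M_2$. By Proposition 5(a), we can choose CAP-injectors $V_i$ of $M_i$ with $V_1\cap R=V_2\cap R=:W$. By Proposition 5(b), $H=RN_H(W)$.

Localize at $W$. Each $V_i$ is $\mathcal F$-maximal in $M_i$ and covers or avoids $M_i/R$, so the hypothesis of Lemma 4(c) holds. We obtain a subgroup $V$ with $V\cap R=W$ that is adapted to $R<M_1<H$. By Proposition 5(c), it is a CAP-injector of $H$. ∎

## 5. Proofs of Theorems A and B

We need a standard fact going back to Wielandt.

**Lemma 7.** *Let $K\trianglelefteq E$ with $E/K$ perfect. If $A,B$ are subnormal in $E$ and $AK=BK=E$, then $(A\cap B)K=E$.*

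*Proof.* Use induction on $|E|$. We may assume that $A\le A_1$ and $B\le B_1$, where $A_1,B_1$ are proper normal subgroups of $E$. The subgroup $C=A_1\cap B_1$ contains $[A_1,B_1]$, so $CK=E$. Induction in $A_1$, with the normal subgroup $K\cap A_1$, gives $(A\cap C)K=E$. Induction in $B_1$ then gives $(A\cap C\cap B)K=E$. ∎

The proof below passes to the normalizer of a product of subgroups chosen in perfect subnormal subgroups. This device is familiar from earlier injectivity criteria; see [BE, §7.2]. The new point is that it can be carried out modulo the tame radical $G_{\mathcal T}$.

### Proof of Theorem A

We prove the following stronger statement by induction on $|G|$:

> $G$ has an $\mathcal F$-injector $V$ such that $V\cap G_{\mathcal T}$ is a CAP-injector of $G_{\mathcal T}$.

Put $K=G_{\mathcal T}$. We may assume that $K<G$. Use bars for images in $\bar G=G/K$. By Proposition 6(b), $\bar G$ has no non-trivial soluble normal subgroup. So its socle is $S_1\times\dots\times S_n$, where $n\ge1$ and the $S_i$ are non-abelian simple.

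**Step 1: lifting the $S_i$.** Let $E_i$ be the preimage of $S_i$ in $G$. By Lemma 7, $E_i$ has a unique smallest subnormal subgroup $P_i$ with $\bar P_i=S_i$. Each $P_i$ is subnormal in $G$, and $G$ permutes the $P_i$ as it permutes the $S_i$. For every subnormal subgroup $A$ of $G$:
$$\text{if } S_i\le\bar A \text{ then } P_i\le A;\qquad\text{otherwise } [S_i,\bar A]=1. \tag{2}$$
The first assertion holds because then $(A\cap E_i)K=E_i$. The second holds because $S_i$ is a component of $\bar G$.

**Step 2: choosing subgroups of the $P_i$.** The group $M_i=P_i\cap K$ is subnormal in $K$, so it is tame. Choose an $\mathcal F$-maximal subgroup $W_i$ of $P_i$ containing a CAP-injector of $M_i$. Then $W_i\cap M_i$ is that CAP-injector.

If $W_i$ covered or avoided $P_i/M_i\cong S_i$, then $P_i$ would be tame by Proposition 5(c). Being subnormal, it would lie in $K$, which is false. Hence
$$1<\bar W_i<S_i. \tag{3}$$
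By Proposition 6(a), the group $Q_i=W_iM_i$ is tame, with CAP-injector $W_i$.

**Step 3: induction.** Let $L$ be the preimage in $G$ of $\bar W_1\times\dots\times\bar W_n$, and let $H=N_G(L)$. By (3), $\bar L\cap S_1=\bar W_1$ is not normal in $S_1$, so $H<G$. By induction, $H$ has an $\mathcal F$-injector $V$ such that $V\cap H_{\mathcal T}$ is a CAP-injector of $H_{\mathcal T}$.

The tame groups $K$ and $Q_i=L\cap P_i$ are subnormal in $H$. So they are subnormal subgroups of $H_{\mathcal T}$. It follows that $V\cap K$ is a CAP-injector of $K$, and that $V\cap Q_i$ is a CAP-injector of $Q_i$. By Proposition 5(a), $V\cap Q_i$ is conjugate to $W_i$ in $Q_i$. Therefore
$$V\cap Q_i\text{ is }\mathcal F\text{-maximal in }P_i,\qquad \overline{V\cap Q_i}=\bar W_i. \tag{4}$$

**Step 4: $V$ is an injector of $G$.** Let $A$ be subnormal in $G$. Then $H\cap A$ is subnormal in $H$, so $V\cap A$ is $\mathcal F$-maximal in $H\cap A$. Suppose that $V\cap A\le U\le A$ with $U\in\mathcal F$. It suffices to show that $U\le H$.

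Let $I=\{i:S_i\le\bar A\}$. For $i\notin I$, the group $\bar U$ centralizes $\bar W_i$, by (2).

For $i\in I$ we have $P_i\le A$, so $V\cap Q_i\le U\cap P_i$. The group $U\cap P_i$ is subnormal in $U$, so it belongs to $\mathcal F$. By (4),
$$U\cap P_i=V\cap Q_i,\qquad \overline{U\cap P_i}=\bar W_i\qquad(i\in I).$$

Now $U$ permutes the $P_i$ with $i\in I$. Hence it permutes the corresponding subgroups $U\cap P_i$, and so also their images $\bar W_i$. Thus $\bar U$ normalizes $\bar L$, that is, $U\le H$. ∎

### Proof of Theorem B

By Proposition 5(c), $G$ is tame. By Proposition 5(a), it suffices to prove that every $\mathcal F$-injector $V$ of a tame group $H$ is a CAP-injector. We use induction on $|H|$.

Let $M$ be a maximal normal subgroup of $H$. By induction, $W=V\cap M$ is a CAP-injector of $M$. By Proposition 5(c), we need only show that $V$ covers or avoids $H/M$. So we may assume that $H/M$ is non-abelian.

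Choose a CAP-injector $V^*$ of $H$ with $V^*\cap M=W$. If $V^*$ avoids $H/M$, then $W$ is $\mathcal F$-maximal in $H$ and $V=W$. Otherwise $V^*$ covers $H/M$. Then $V^*$ is non-soluble, so $\mathcal F$ is a Fischer set.

Localize at $W$, and put $S=V^*/W$ and $U=V/W$. Then $X=NS$, and all subgroups of prime power order in $S$ or $U$ belong to $\mathcal F$.

Let $A$ be a Sylow $p$-subgroup of $U$, and let $T\ge A$ be a Sylow $p$-subgroup of $X$. Then $T$ contains a Sylow $p$-subgroup $B$ of some conjugate of $S$. The group $T_{\mathcal F}$ contains $A$ and $B$ and embeds in $X/N\cong S$. Hence $A\le T_{\mathcal F}=B$.

It follows that $U$ lies in the normal closure $DS$ of $S$, where $D=[N,S]$. By Lemma 3(a), $|D|$ is coprime to $|S|$. So the complements $U$ and $S\cap DU$ to $D$ in $DU$ are conjugate. Thus $U$ lies in a conjugate of $S$, and equals it by maximality. Hence $V$ covers $H/M$. ∎

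## 6. Carter subgroups and the proof of Theorem C

Condition (P) is not assumed in this section. For a nilpotent group $V$, write $V_p$ and $V_{p'}$ for its Sylow $p$-subgroup and its Hall $p'$-subgroup.

**Lemma 8.** *Let a nilpotent group $V$ act on a group $N$ so that $[N,V_p]$ is a $p'$-group for every prime $p$. Then $V$ leaves some Sylow $2$-subgroup of $N$ invariant.*

*Proof.* Use induction on $|N||V|$. Let $p$ be an odd prime dividing $|V|$. By induction, $V_{p'}$ normalizes a Sylow $2$-subgroup $Q$ of $N$. The subgroup $Q[N,V_p]$ is $V$-invariant, because $V_p$ acts trivially on $N/[N,V_p]$. If this subgroup is proper in $N$, induction finishes the proof. Otherwise $N$ is a $p'$-group.

We may therefore assume that $|V_{2'}|$ is coprime to $|N|$. Then $V_{2'}$ acts coprimely on $N\rtimes V_2$ and centralizes $V_2$. So $V_2$ lies in a $V_{2'}$-invariant Sylow $2$-subgroup $T$ of $N\rtimes V_2$. The subgroup $T\cap N$ is as required. ∎

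### Proof of Theorem C

Localize at $W$. Then $N$ is free and $X/N$ is nilpotent. Fix a Sylow $2$-subgroup $Q$ of $N$ and put $B=N_X(Q)$. The group $N_N(Q)/Q$ has odd order and $B/N_N(Q)$ is nilpotent, so $B$ is soluble. By Carter's theorem, it suffices to prove the following description.

> Every $\mathcal F$-maximal subgroup $V$ of $X$ is conjugate to $C_{\mathcal F}$ for some Carter subgroup $C$ of $B$.

The group $V$ embeds in $X/N$, so it is nilpotent and each $V_p$ belongs to $\mathcal F$. By Lemmas 2 and 8, we may conjugate $V$ so that $V\le B$.

Put $Y=N_B(V)$. Since $X/N$ is nilpotent, a sufficiently long commutator $[V,Y,\dots,Y]$ lies in $V\cap N=1$. So $V$ lies in the hypercentre of $Y$.

Let $C$ be a Carter subgroup of $Y$. Being self-normalizing, it contains the hypercentre, and hence $V$. Since $C$ is nilpotent and $V$ is $\mathcal F$-maximal, $V=C_{\mathcal F}$. Therefore $N_B(C)\le N_B(V)=Y$, and $C$ is a Carter subgroup of $B$. ∎

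## 7. Proof of Theorem D

Let $\mathfrak X$ consist of the groups isomorphic to $S^k\times A$, where $k\ge0$ and $A$ is a nilpotent $p'$-group. Normal subgroups of such groups have the same form. In a normal product of two of them, the components generate a direct power of $S$, and the two Fitting subgroups generate a normal nilpotent $p'$-subgroup. These two normal subgroups meet trivially. So $\mathfrak X$ is a Fitting class.

If $U\in\mathfrak X$ and $U/K$ is non-abelian simple, then $U=K\times S_0$ with $S_0\cong S$. For every prime $q\ne p$ we have $K\times C_q\in\mathfrak X$. So (P) fails only for $S$ and $p$.

Let $I$ be the augmentation ideal of $\mathbb F_pS$. Since $p$ divides $|S|$, the sequence
$$0\to I\to\mathbb F_pS\to\mathbb F_p\to0$$
does not split. It therefore defines a non-zero class $\alpha\in H^1(S,I)$. By the Künneth formula over a field, the cross product
$$\alpha\times\alpha\in H^2(S\times S,\ I\otimes_{\mathbb F_p}I)$$
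is non-zero. Its restrictions to $S\times1$ and $1\times S$ vanish, because $\alpha$ restricts to zero on the trivial group.

Let $G$ be the corresponding extension, with normal $p$-subgroup $R=I\otimes I$ and quotient $S\times S$. Then $G$ does not split over $R$, but the preimages $P_1,P_2$ of the two direct factors do.

Every $\mathfrak X$-subgroup of $G$ meets $R$ trivially, since it has no non-trivial normal $p$-subgroup. So an $\mathfrak X$-subgroup of $P_i$ is either a complement to $R$ in $P_i$ or a $p'$-group. In the second case it lies in such a complement, by Schur–Zassenhaus. Hence the $\mathfrak X$-maximal subgroups of $P_i$ are exactly the complements to $R$ in $P_i$.

An $\mathfrak X$-injector of $G$ would therefore cover both $P_1/R$ and $P_2/R$ and meet $R$ trivially. It would be a complement to $R$ in $G$, a contradiction. ∎
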